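\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\I}{\mathcal I}
\newcommand{\R}{\mathcal R}
\newcommand{\lle}{\preccurlyeq}

\title{The bias of consecutive primes\\ in arithmetic progressions on average}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $p_1<\dots<p_r$ be successive primes of one residue class modulo $q$, with $p_1\le x$. For $q=1$, Lemke Oliver and Soundararajan conjectured that their residues to a fixed modulus are biased, by explicit terms of sizes $\log\log x/\log x$ and $1/\log x$. We prove their formula unconditionally, with both constants, for almost all primes $q$ between $x^{5/8+\epsilon}$ and $x/(\log x)^5$, after a smooth cut-off which removes a density zero set of long gaps. We also find the second term in the Poisson law for $\pi(x;q,a)$. Both results come from a third moment estimate that tolerates a twist by an unbounded number of further primes.
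\end{abstract}

\section{Introduction}

Let
\[ E_x(q,a):=\sum_{\substack{p\le x\\ p\equiv a\,(q)}}\log p-\frac x{\phi(q)}. \]
By analogy with the conjecture of Montgomery and Soundararajan \cite{MS} for short intervals, every factor in a moment of $E_x(q,a)$ should show square-root cancellation. On average over moduli of size $Q$ close to $x$, Hooley \cite{Ho} proved this for the third moment, and Parry \cite{P1,P2} improved Hooley's bound by a power of $x/Q$.

A well-known prediction rests on such cancellation in an \emph{unbounded} number of moments at once. Lemke Oliver and Soundararajan \cite{LOS} observed that consecutive primes avoid repeating their residue class to a fixed modulus $m$. They derived a formula for this bias by assuming the Hardy--Littlewood conjectures and discarding all centred correlations of order three or more. Certain patterns are known to occur often, by work of Shiu and Maynard (see \cite{LOS}), but we know of no unconditional result that detects the bias for primes, in any averaged form. We give one here.

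Call primes $p_1<\dots<p_r$ \emph{$q$-consecutive} if they are successive primes of one class modulo $q$. Fix $m\ge3$, $r\ge2$ and a smooth $W:\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,1/2]$ and to $0$ on $[1,\infty)$. For an $r$-tuple $\mathbf a$ of reduced classes modulo $m$ let
\[ \pi_q(x;\mathbf a):=\sum_{\substack{p_1<\dots<p_r\ q\text{-consecutive}\\ p_1\le x,\ p_\nu\equiv a_\nu\,(m)}}\ \prod_{\nu<r}W\Big(\frac{p_{\nu+1}-p_\nu}{\lambda q\log x}\Big),\qquad \lambda:=(\log\log x)^{1/100}, \]
and let $\pi_q(x):=\sum_{\mathbf a}\pi_q(x;\mathbf a)$. With $N_j:=\#\{\nu:a_\nu\equiv a_{\nu+j+1}\,(m)\}$, the constants in the Main Conjecture of \cite{LOS} are
\[ c_1(\mathbf a)=\frac{r-1-\phi(m)N_0}2,\qquad c_2(\mathbf a)=\sum_{\nu<r}c_2(a_\nu,a_{\nu+1})+\sum_{j=1}^{r-2}\frac{r-1-j-\phi(m)N_j}{2j}, \]
where $c_2(a,b)$ is the function \eqref{d} below minus its mean value.

\begin{theorem}\label{bias}
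Fix $\epsilon>0$ and let $x^{5/8+\epsilon}\le Q\le x/(\log x)^5$. For all but a proportion $O((\log x)^{-1/20})$ of the primes $q\in(Q,2Q]$ we have $\pi_q(x)=(1+O(e^{-\lambda/3}))\operatorname{li}(x)$ and, for every $\mathbf a$,
\[ \pi_q(x;\mathbf a)=\frac{\pi_q(x)}{\phi(m)^r}\Big(1+c_1(\mathbf a)\frac{\log\log x}{\log x}+\frac{c_2(\bar q\mathbf a)+O(e^{-\lambda/3})}{\log x}\Big),\qquad q\bar q\equiv1\,(m). \]
\end{theorem}

For example, if $m=3$ or $4$ and $r=2$, the pattern $(a,b)$ has frequency
\[ \frac14\pm\frac{\log(2\pi\log x/m)+o(1)}{8\log x}, \]
with the minus sign exactly when $a\equiv b$. The same method gives the whole distribution of $\pi(x;q,a)$ to second order, with no cut-off.

\begin{theorem}\label{poisson}
Let $x/(\lambda\log x)\le Q\le\lambda x/\log x$. For a prime $q\in(Q,2Q]$ put
\[ \mu:=\frac{\operatorname{li}(x)}q,\qquad \tau:=\frac{\log(2\pi x/q)+\gamma-1}{2x/q}, \]
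where $\gamma$ is Euler's constant. Then, on average over these primes,
\[ \sum_{j\ge0}\bigg|\frac{\#\{a\bmod q:\pi(x;q,a)=j\}}q-\frac{e^{-\mu}\mu^j}{j!}\Big(1-\tau\big((j-\mu)^2-j\big)\Big)\bigg|\ll(\log x)^{-1.06}. \]
\end{theorem}

In particular, for almost all these $q$, the least prime exceeds $x$ in a proportion $e^{-\mu}(1-\tau\mu^2)+O((\log x)^{-1.05})$ of the classes. Gallagher \cite{Ga} obtained the Poisson law in short intervals, and Leung \cite{Leu} in progressions. Freiberg \cite{Fr} has recently studied its lower order terms in short intervals. All three assume forms of the Hardy--Littlewood conjectures.

Theorem \ref{bias} has two limitations. It says nothing about $q=1$. Also, the strings removed by $W$ have density zero but may outnumber the bias, so the statement with $W=1$ does not follow. The implied constants are ineffective.

For a \emph{fixed} number of primes in a progression, the required correlations are known on average over $q$. This goes back to Green, Tao and Ziegler (see \cite{GT}), and Leng \cite{Len} and Ter\"av\"ainen \cite{Te} save any power of $\log x$. But inclusion--exclusion has to run to order about $\log\log x/\log\log\log x$ before its error falls below the bias, and those results are not uniform in the order.

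We get round this by seeking cancellation in only three of the variables. The other variables act as a twist of very high order, against which we know nothing about the primes. We can, however, control a sieve majorant against such twists. This lets us replace the primes, in those three variables, by a function of mean square $(\log x)^{o(1)}$ rather than $\log x$. Two of the variables then save $(\log x)^{1/2}$ each, which just fails to suffice. The main work is to save a further power from the third (Lemma \ref{third}).

The replacement is a dense model argument of the kind introduced by Green and Tao. We use the duality proof of Gowers \cite{Go} and of Reingold, Trevisan, Tulsiani and Vadhan \cite{RTTV}, with the cut norm of Conlon, Fox and Zhao \cite{CFZ}. Models bounded only in $L^2$ appear in work of Helfgott and de Roton \cite{HR}, and estimates like \eqref{cramer} in work of Tao and Ter\"av\"ainen \cite{TT}. Truncating the inclusion--exclusion was suggested in \cite{LOS}, and we follow that paper in evaluating the main term.

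Section 2 deduces the theorems from two lemmas, which are proved in Sections 3 and 4.

\section{Proof of the theorems, subject to Lemmas \ref{basic} and \ref{third}}

For Theorem \ref{bias} let $x_0$ be an integer in $[x/(\log x)^2,x]$. For Theorem \ref{poisson} let $x_0=0$, $m=1$ and $r=2$. Put
\begin{gather*}
L:=\log x,\qquad \ell:=\log L,\qquad K:=\lceil3\ell/\log\ell\rceil,\qquad D:=\lceil\lambda L\rceil,\qquad H:=rD,\\
s:=K+r+4,\qquad \log w:=2^s\ell^3,\qquad \kappa:=m/\phi(m),\qquad \I:=(x_0,x_0+2QH].
\end{gather*}
We write $A\lle B$ if $|A|\ll_\eta L^\eta B$ for every $\eta>0$. A quantity is \emph{negligible} if it is $O_A(L^{-A})$ for every $A$. For any constant $C$,
\begin{equation}\label{sizes}
C^K,\ e^{C\lambda},\ \log w\lle1,\qquad (C\lambda)^K/K!\lle L^{-2.97}.
\end{equation}

Let $\E_q$ be the average over primes $q\in(Q,2Q]$, let $\E_n$ be the average over $x_0-q<n\le x_0$, and let $\E:=\E_q\E_n$. Write $n_l:=n+lq$. As $n$ and $l\in[1,H]$ vary, $n_l$ runs once through $(x_0,x_0+qH]\subset\I$. A \emph{segment} is the intersection of an interval with a class modulo $m$. For a function $\Phi(n,q)$ put
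\[ [\Phi]:=\E_q\max_{\text{segments }\mathcal N}\big|\E_n1_{\mathcal N}(n)\Phi(n,q)\big|. \]

Let $X$ be the indicator function of the primes exceeding $x^{1/10}$. Let $\Lambda_v(y)$ be $\prod_{p\le v}(1-1/p)^{-1}$ if $y$ has no prime factor $\le v$, and $0$ otherwise. On $\I$ define
\[ \theta:=X\log,\qquad Y:=\theta-\kappa1_{(\cdot,m)=1},\qquad g:=\Lambda_w-\kappa1_{(\cdot,m)=1}. \]
For a function $G$ and an interval $J\subset[1,H]$ put
\[ S_J(G):=\frac1L\sum_{l\in J}G(n_l),\qquad S(G):=S_{[1,H]}(G). \]
We write $e_k$ for the $k$th elementary symmetric function, and
\[ \sigma(h):=\prod_{p\nmid m}\Big(1-\frac{\#\{0,h\bmod p\}}p\Big)\Big(1-\frac1p\Big)^{-2}-1. \]

\begin{lemma}\label{basic}
Fix integers $k,b\ge1$.

\emph{(i)} For distinct $l_1,\dots,l_k\in[1,H]$, the quantity $\big[\prod_iY(n_{l_i})-\prod_ig(n_{l_i})\big]$ is negligible.

\emph{(ii)} For every $q$ and every segment $\mathcal N$, up to negligible errors,
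\[ \E_n1_{\mathcal N}\,g(n_l)=0,\qquad \E_n1_{\mathcal N}\,g(n_l)g(n_{l'})=\kappa^2\sigma(l'-l)\,\E_n1_{\mathcal N}, \]
the second provided that $l<l'$ and $(n_ln_{l'},m)=1$ on $\mathcal N$. For any segments $\mathcal A_i$ and any interval $J\subset[1,H]$,
\begin{equation}\label{iterated}
\E_n\bigg|\sum_{\substack{l_1<\dots<l_k\\ l_i\in J\cap\mathcal A_i}}g(n_{l_1})\cdots g(n_{l_k})\bigg|^b\lle|J|^{kb/2}.
\end{equation}

\emph{(iii)} Let $P_H:=\sum_{l\le H}X(n_l)$ and $\R:=\sum_{j\le K+r}(P_H+H/L)^j/j!$. Then $\R=\R'+\R''$, where $\R'\lle L^{0.03}$ pointwise and $\E(\R'')^4$ is negligible.
\end{lemma}

\begin{lemma}\label{third}
Let $k\le K+r$ and let $G_1,\dots,G_k$ be functions with $|G_i|\ll X+1/L$. To each $q$ and each $\mathbf t=(t_1<\dots<t_k)$ in $[1,H]$ attach a number $c$ with $|c|\le1$, and disjoint intervals $J_1,J_2,J_3\subset[1,H]$ containing no $t_i$. Then
\[ \bigg[\sum_{\mathbf t}c\,G_1(n_{t_1})\cdots G_k(n_{t_k})\,S_{J_1}(Y)S_{J_2}(Y)S_{J_3}(Y)\bigg]\lle L^{-1.07}. \]
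\end{lemma}

Call a function of $q$ \emph{small} if its mean absolute value is $\lle L^{-1.07}$.

\subsection{Proof of Theorem \ref{poisson}}

Let $h:=x/q$. The number $H_n$ of $l\ge1$ with $n_l\le x$ is $\lfloor h\rfloor$ or $\lfloor h\rfloor+1$, each on an interval of values of $n$. In this subsection $l$ runs up to $H_n$. For all but $O(x^{1/10})$ classes, $\pi(x;q,n)$ equals $P:=\sum_lX(n_l)$.

Put $\rho_l:=1/\log(lq)$, so that $0\le\rho_l\theta(n_l)\le X(n_l)$. For $k\le K$,
\[ \Big|\binom Pk-e_k\big(\rho_l\theta(n_l)\big)\Big|\le\R\sum_l\rho_lX(n_l)\log\frac{lq}{n_l}. \]
The last sum has mean $\lle L^{-2}$ by Brun--Titchmarsh, so the mean of this difference is small by Lemma \ref{basic}(iii). Next, $e_k(\rho_l\theta(n_l))$ is the coefficient of $\zeta^k$ in
\begin{equation}\label{gf}
\prod_l(1+\zeta\rho_l)\sum_{j\le K}e_j\big(u_lY(n_l)\big),\qquad u_l:=\frac{\zeta\rho_l}{1+\zeta\rho_l}.
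\end{equation}
We evaluate the mean of \eqref{gf} for $|\zeta|=1$. There the product is $\lle1$, and $Lu_l-\zeta$ has supremum and total variation $O(\ell/L)$.

Suppose $j\ge5$. In the sum over $l_1<\dots<l_j$, fix all variables except $l_1,l_3,l_5$. These three then run independently over disjoint intervals. After we remove their weights by partial summation, Lemma \ref{third} shows that the contribution is small.

For $j\le4$ we replace $Y$ by $g$, using Lemma \ref{basic}(i). By Lemma \ref{basic}(ii) the terms $j=1,3,4$ are then small, and in the term $j=2$ we may replace $u_l$ by $\zeta/L$. By \cite[(16)]{MS},
\[ \sum_{l<l'}\sigma(l'-l)=-\frac h2\big(\log(2\pi h)+\gamma-2\big)+O(h^{2/3}). \]
Also $\sum_l\rho_l=\mu+O(1/L)$, with mean $\mu+O(\ell/L^2)$. Hence, up to a small error, the product in \eqref{gf} has mean $e^{\zeta\mu}(1-\zeta^2h/(2L^2))$. Since $\mu=(h/L)(1+O(1/L))$, the mean of \eqref{gf} is $e^{\zeta\mu}(1-\tau\mu^2\zeta^2)$ up to a small error. By Cauchy's formula, $\E_n\binom Pk$ equals the $k$th Taylor coefficient of this function up to a small error, uniformly for $k\le K$.

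Finally we use $1_{P\ge K}\le\binom PK$ and Bonferroni's inequality
\[ \Big|1_{P=j}-\sum_{j\le k<K}(-1)^{k-j}\binom kj\binom Pk\Big|\le2^K\binom PK\qquad(j<K). \]
By \eqref{sizes}, the factors $2^K$ and the Taylor coefficients with $k\ge K$ are harmless. So, with small total error, the proportion of classes with $P=j$ is the coefficient of $t^j$ in $e^{\mu(t-1)}(1-\tau\mu^2(t-1)^2)$. This is the theorem.\qed

\subsection{Proof of Theorem \ref{bias}}

Put $L_0:=\log x_0$, $\rho:=\kappa/L_0$ and $b_\nu:=\bar qa_\nu$. Let $qDT_{\mathbf a}(x_0)$ be the weighted number of strings with pattern $\mathbf a$ and $x_0<p_1\le x_0+qD$. Then
\begin{equation}\label{global}
\pi_q(x;\mathbf a)=\sum_{x/L^2\le x_0\le x}T_{\mathbf a}(x_0)+O(x/L^3)
\end{equation}
and
\[ DT_{\mathbf a}=\E_n\sum_{\substack{i_1<\dots<i_r,\ 1\le i_1\le D\\ n_{i_\nu}\equiv a_\nu\,(m)}}\ \prod_{\nu<r}W\Big(\frac{h_\nu}{\lambda L}\Big)\prod_{\nu\le r}X(n_{i_\nu})\prod_{l\in\mathcal L}\big(1-X(n_l)\big). \]
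Here $h_\nu:=i_{\nu+1}-i_\nu$, and $\mathcal L$ is the set of $l\in(i_1,i_r)$, other than the $i_\nu$, with $(n_l,m)=1$. For $h\equiv b-a\,(m)$ we have $\#\{0<t<h:(a+t,m)=1\}=h/\kappa+\varepsilon(a,b)$ with $\varepsilon(a,b)$ independent of $h$. Thus
\[ |\mathcal L|=(i_r-i_1)/\kappa+\varepsilon,\qquad \varepsilon:=\sum_{\nu<r}\varepsilon(b_\nu,b_{\nu+1}). \]

\emph{Reduction to pairs.} The product over $\mathcal L$ is $\sum_{k<K}(-1)^ke_k(X(n_l))+O(e_K(X(n_l)))$. In each of the resulting $K+1$ non-negative sums we replace $X$ by $\theta/L_0$. The relative error is $O(K/L^2)$, so the error is small by Lemma \ref{basic}(iii). We then expand
\[ e_k\Big(\frac{\theta(n_l)}{L_0}\Big)=\sum_{j\le k}\binom{|\mathcal L|-j}{k-j}\rho^{k-j}\,e_j\Big(\frac{Y(n_l)}{L_0}\Big). \]
The coefficients are $\lle1$ and depend only on $q$ and the $i_\nu$. In $e_j$ we may drop the condition $(n_l,m)=1$, because $Y$ vanishes where it fails.

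Suppose $j\ge5$. Fix the class of $n$ modulo $m$, and the way in which the variables $l_1<\dots<l_j$ of $e_j$ interlace with the $i_\nu$. There are $O(K^r)$ choices. Lemma \ref{third}, applied to $l_1,l_3,l_5$, shows that the contribution is small.

Suppose $j\le4$. By \eqref{sizes}, the total coefficient of $e_j$ is $(-1)^j(1-\rho)^{|\mathcal L|-j}+O(L^{-2})$. We write $\theta=\kappa+Y$ at the $i_\nu$ too, and replace $Y$ by $g$ using Lemma \ref{basic}(i). In a term with at least three factors $g$, fix those $i_\nu$ which carry no $g$. The coefficient is a smooth function of the $i_\nu/L$ with derivatives $\lle1$. So partial summation and \eqref{iterated} bound the term by $\lle L^{-3/2}$.

The remaining terms are given by Lemma \ref{basic}(ii). Define $L_1=L_0+O(1)$ by $e^{-\kappa/L_1}=1-\rho$, and put $\rho':=\rho/(1-\rho)$. Up to $1/D$ times a small error, we have shown that
\begin{equation}\label{pairs}
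T_{\mathbf a}=\frac{\rho^r(1-\rho)^\varepsilon}m\sum_{\substack{h_1,\dots,h_{r-1}\ge1\\ h_\nu\equiv b_{\nu+1}-b_\nu\,(m)}}\Big(\prod_{\nu<r}W\Big(\frac{h_\nu}{\lambda L}\Big)e^{-h_\nu/L_1}\Big)\big(1+\Sigma_0-\rho'\Sigma_1+\rho'^2\Sigma_2\big),
\end{equation}
where
\[ \Sigma_0:=\sum_{\nu<\nu'}\sigma(i_{\nu'}-i_\nu),\qquad \Sigma_1:=\sum_\nu\sum_{l\in\mathcal L}\sigma(l-i_\nu),\qquad \Sigma_2:=\sum_{\substack{l<l'\\ l,l'\in\mathcal L}}\sigma(l'-l). \]

\emph{Sums of $\sigma$.} We have $\sigma(h)=\sum_dc_d(h)/\phi(d)^2$, where $c_d$ is the Ramanujan sum and $d>1$ runs over squarefree numbers coprime to $m$. The sum of $c_d(h)$ over $h\le t$ in a class modulo $m$ is $\ll\sum_{e\mid d}\min(e,t)$. Hence
\begin{equation}\label{partial}
\sum_{h\le t,\ h\equiv v\,(m)}\sigma(h)\ll\log2t.
\end{equation}
By \cite[Proposition 2.1]{LOS} there are constants $\mathfrak s(v)$, there called $S_0^c(m,v)$, such that
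\begin{equation}\label{los}
\sum_{h\ge1,\ h\equiv v\,(m)}\sigma(h)e^{-uh/L_1}=\mathfrak s(v)-\frac{1_{m\mid v}}{2\kappa}\log\frac{L_1}u+O(L^{-2/5})\qquad(1/2\le u\le2).
\end{equation}
By \eqref{partial}, each fixed $u$-derivative of the error term is $\lle1$. Interpolating between the error term and a high derivative shows that each is in fact $O(L^{-1/3})$. So for fixed $j\ge1$,
\begin{equation}\label{losj}
\sum_{h\ge1,\ h\equiv v\,(m)}\sigma(h)\frac{(h/L_1)^j}{j!}e^{-h/L_1}=-\frac{1_{m\mid v}}{2\kappa j}+O(L^{-1/3}).
\end{equation}

\emph{Evaluation of \eqref{pairs}.} Put $B(v):=1/2-v/m$ for $1\le v\le m$, extended periodically. Euler--Maclaurin summation gives
\[ \sum_{h\ge1,\ h\equiv v\,(m)}W\Big(\frac h{\lambda L}\Big)e^{-h/L_1}=\frac{\alpha L_1}m+B(v)+O(1/L), \]
where $\alpha=1+O(e^{-\lambda/2})$ is independent of $v$. This deals with the term $1$ in \eqref{pairs}.

In the other terms we may replace $W$ by $1$. Indeed, by \eqref{partial}, with partial summation in the case of $\Sigma_0$, the relative cost is $\ll e^{-\lambda/2}\ell^2/L\ll e^{-\lambda/3}/L$. It remains to average the $\Sigma_i$ when the $h_\nu$ are independent, with probabilities proportional to $e^{-h/L_1}$ on their classes. Then $i_{\nu+j+1}-i_\nu$ takes a value $h$ in its class with probability
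\begin{equation}\label{law}
\frac m{L_1}e^{-h/L_1}\Big(\frac{(h/L_1)^j}{j!}+\frac{\Pi(h/L_1)}L\Big),
\end{equation}
where $\Pi$ is a polynomial of bounded degree with bounded coefficients. By \eqref{partial}--\eqref{losj}, the mean of $\Sigma_0$ is
\[ \frac mL\sum_{\nu<r}\mathfrak s(b_{\nu+1}-b_\nu)-\frac{\phi(m)}{2L}\Big(\ell N_0+\sum_{j\ge1}\frac{N_j}j\Big)+O(L^{-4/3}). \]

In $\Sigma_1$ we may let $l$ take the values $i_{\nu'}\ne i_\nu$ as well, which changes its mean by $\lle1/L$. The term $l=i_\nu+t$, with $t>0$, then occurs when $(b_\nu+t,m)=1$ and $i_r-i_\nu\ge t$. By \eqref{law} the latter event has probability $e^{-t/L_1}\sum_{j<r-\nu}(t/L_1)^j/j!$, up to a correction of the same shape as there on each class of $t$. By \eqref{los} and \eqref{losj}, the logarithm and the terms $j\ge1$ arise only from the class $t\equiv0$, which occurs for every pattern. The terms $l<i_\nu$ are symmetrical. Hence the mean of $\Sigma_1$ is
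\[ \sum_{\nu<r}\Big(\sum_{(b_\nu+v,m)=1}\mathfrak s(v)+\sum_{(b_{\nu+1}-v,m)=1}\mathfrak s(v)\Big)+O(L^{-1/3}), \]
with $v$ running modulo $m$, plus a quantity $O(\ell)$ independent of $\mathbf a$.

Apart from $O(1)$ elements, $\mathcal L$ is a translate of the set of integers in $[1,i_r-i_1]$ coprime to $m$. Changing $\mathbf a$ shifts each random variable $h_\nu$ by $O(1)$. So by \eqref{partial}, the mean of $\rho'^2\Sigma_2$ is $\lle1/L$, and it is independent of $\mathbf a$ up to $\lle L^{-2}$.

Collecting terms, the right side of \eqref{pairs} is
\[ T^*\bigg(1+\frac1L\Big\{\sum_{\nu<r}d(b_\nu,b_{\nu+1})-\frac{\phi(m)}2\Big(\ell N_0+\sum_{j\ge1}\frac{N_j}j\Big)\Big\}+O\Big(\frac{e^{-\lambda/3}}L\Big)\bigg). \]
Here $T^*=(1+O(e^{-\lambda/3}))/(\phi(m)^rL_0)$ is independent of $\mathbf a$, and
\begin{equation}\label{d}
d(a,b):=m\mathfrak s(b-a)+mB(b-a)-\kappa\Big(\varepsilon(a,b)+\sum_{(a+v,m)=1}\mathfrak s(v)+\sum_{(b-v,m)=1}\mathfrak s(v)\Big).
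\end{equation}
Up to an additive constant, \eqref{d} is the formula for $c_2(a,b)$ in \cite[\S2]{LOS}, and that function has mean zero by \cite[(1.1), (1.2)]{LOS}. So the expression in braces, minus its mean over $\mathbf a$, is $c_1(\mathbf a)\ell+c_2(\bar q\mathbf a)$.

We insert this in \eqref{global}. The error from \eqref{pairs} contributes $\lle xL^{-2.07}$ on average over $q$. It is therefore at most $xL^{-2.01}$ outside a proportion $O(L^{-1/20})$ of the primes $q$, and the theorem follows.\qed

\section{Proof of Lemma \ref{basic}}

Let $N$ be a prime in $(4QH,8QH]$, and let $\log z:=L/(2^s\ell^4)$. A function supported on an interval shorter than $N/2$ is also regarded as a function on $\Z_N$, and $\|G\|_p^p:=N^{-1}\sum|G|^p$. If $G$ is real, its Gowers norms are given by
\[ \|G\|_{U^t}^{2^t}=N^{-t-1}\sum_{y\in\Z,\ \mathbf h\in\Z^t}\ \prod_{\omega\in\{0,1\}^t}G(y+\omega\cdot\mathbf h). \]

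\subsection{Sieve estimates, and proof of (ii)}

Take at most $2^s$ integral affine forms $\psi_i$ in at most $s+1$ variables. Take sets $\mathcal S_i$ of primes $\le z$ such that $\psi_i$ is non-constant modulo each $p\in\mathcal S_i$. Brun's pure sieve gives the following.
\begin{quote}
$(*)$ In a box with sides at least $x^{1/4}$, the proportion of points with $p\nmid\psi_i$ for all $i$ and all $p\in\mathcal S_i$ is the product of the local proportions, plus $O(w^{-2})$.
\end{quote}
Indeed, each $p$ excludes a proportion at most $2^s/p$. Stopping inclusion--exclusion at $R=\lceil2\log w\rceil$ primes costs $O((2^{s+1}\ell)^R/R!)=O(w^{-2})$. Counting points in residue classes costs $O(sz^{2R}x^{-1/4})=O(x^{-1/5})$.

We deduce that, if $\I'$ is $\I$ or $(Q,2Q]$, then
\begin{equation}\label{cramer}
\|(\Lambda_z-\Lambda_w)1_{\I'}\|_{U^s}\le\delta:=e^{-\ell^3/2}.
\end{equation}
Tile the range of $(y,\mathbf h)$ by cubes of side $\lceil x^{1/4}\rceil$. Those meeting the boundary contribute $O(x^{-1/4})$. On each of the others, expand the product into $2^{2^s}$ terms and apply $(*)$. The primes $p\le w$ give the same factor, at most $L^{2^s}$, in every term. A prime $p>w$ gives $1+O(4^s/p^2)$, since the forms are pairwise independent modulo $p$. The signs sum to zero. So the $2^s$th power of the norm is $\ll(2L)^{2^s}4^s/w$, which gives \eqref{cramer}.

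For (ii), fix the class of $n$ modulo $m$, and let $\mathcal P$ be the product of the primes $p\le w$ not dividing $m$. By $(*)$, the mean of a product of boundedly many $g(n_l)$ may be computed with $n$ uniform modulo $\mathcal P$, with negligible error. (Segments with fewer than $x^{1/4}$ elements are negligible anyway.) Since $(mq,\mathcal P)=1$, the first two formulas follow.

Montgomery and Vaughan \cite{MV} proved that, for even $b$,
\[ \frac1{\mathcal P}\sum_{y\bmod\mathcal P}\bigg(\sum_{\substack{l\le h\\ (y+l,\mathcal P)=1}}1-\frac{h\phi(\mathcal P)}{\mathcal P}\bigg)^b\ll_b\Big(\frac{h\phi(\mathcal P)}{\mathcal P}\Big)^{b/2}+\frac{h\phi(\mathcal P)}{\mathcal P}. \]
As $\mathcal P/\phi(\mathcal P)\lle1$, this gives \eqref{iterated} for $k=1$ and all $b$. For $k\ge2$, bisect $J$ repeatedly, and sort the tuples by the first bisection that separates them. A bisection of an interval $J'$ contributes $k-1$ products of two sums of the same kind with fewer variables. By induction and H\"older's inequality, its $L^b$ norm is $\lle|J'|^{k/2}$. Since $\sum_{J'}|J'|^{k/2}\lle|J|^{k/2}$, we obtain \eqref{iterated}.

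\subsection{Proof of (i)}

Let $\mathcal D_t$ be the convex hull of the functions on $\Z_N$ of the form
\[ \varphi(y)=N^{1-t}\sum_{u_1+\dots+u_t=y}b_1(\mathbf u)\cdots b_t(\mathbf u), \]
where $b_i$ is complex-valued, $|b_i|\le1$, and $b_i$ does not depend on $u_i$. The set $\mathcal D_t$ is closed under conjugation. It is also closed under multiplication: write the variable of the second factor as $\mathbf u+\mathbf v$ with $\sum v_i=0$, and fix $\mathbf v$. Put
\[ \langle G,\varphi\rangle:=N^{-1}\sum G\varphi,\qquad \|G\|_{\square,t}:=\max_{\varphi\in\mathcal D_t}|\langle G,\varphi\rangle|. \]
This norm increases with $t$ and is at most $\|G\|_1$. By $t$ applications of Cauchy's inequality it is at most $\|G\|_{U^t}$.

Let $\psi_0,\dots,\psi_t$ be pairwise independent linear forms on $\Z_N^2$. Then
\begin{equation}\label{vn0}
\Big|N^{-2}\sum_{\mathbf v}\prod_iG_i(\psi_i(\mathbf v))\Big|\le\|G_0\|_{\square,t}\prod_{i\ge1}\|G_i\|_\infty.
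\end{equation}
To see this, choose $\mathbf v_i$ with $\psi_i(\mathbf v_i)=0$ and $\psi_0(\mathbf v_i)=1$, replace $\mathbf v$ by $\mathbf v+\sum u_i\mathbf v_i$, and average over $\mathbf u$.

The distribution of $(n,q)$ has density $O(H^2L)$ on $\Z_N^2$. The condition that $n$ lie in a segment depending on $q$ can be separated into bounded functions of $n$ and of $q$, at a cost $O(L)$, by a Fourier expansion. Let $G_0,\dots,G_k$ be functions on $\I$, and let $l_0,\dots,l_k\in[1,H]$ be distinct. Applying \eqref{vn0} to the forms $n_{l_i}$, $n$ and $q$ gives
\begin{equation}\label{vn1}
\Big[\prod_iG_i(n_{l_i})\Big]\ll L^5\|G_0\|_{\square,k+2}\prod_{i\ge1}\|G_i\|_\infty.
\end{equation}
Young's inequality gives
\begin{equation}\label{young}
\E\prod_{i=0}^2|G_i(n_{l_i})|\ll L^5\prod_{i=0}^2\|G_i\|_{p_i}\qquad\text{when }\ \frac1{p_0}+\frac1{p_1}+\frac1{p_2}=2.
\end{equation}
If $G_0,G_1,G_2$ have $L^2$ norm at most $\Delta$, then for any $T>0$
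\begin{equation}\label{vn2}
\Big[\prod_iG_i(n_{l_i})\Big]\ll L^5\Big(T^2\|G_0\|_{\square,k+2}+\frac{\Delta^4}T\Big)\prod_{i\ge3}\|G_i\|_\infty.
\end{equation}
Indeed, the parts of $G_1$ and $G_2$ of size greater than $T$ have $L^1$ norm at most $\Delta^2/T$. We apply \eqref{young} to these parts and \eqref{vn1} to the rest.

Put $f:=Y-g=(\theta-\Lambda_w)1_\I$. By \eqref{vn1}, changing one factor at a time, (i) follows from the assertion that
\begin{equation}\label{uniform}
\|f\|_{\square,t}\ \text{ is negligible for each fixed }t.
\end{equation}
We quote \cite[Theorem 1.1]{Te}. If $y^{5/8+\epsilon}\le y'\le y$ and $2\le w\le\exp((\log y)^{1/10})$, then the normalised $U^t$ norm of $\Lambda-\widetilde\Lambda_w$ on $(y,y+y']$ is
\[ \ll_{t,\epsilon}w^{-2^{-t-2}}+\exp(-(\log y)^c),\qquad c=c(t,\epsilon)>0. \]
Here $\widetilde\Lambda_w(n)=\Lambda_w(n)(1-\chi(n)n^{\beta-1})$ if there is an exceptional zero $\beta$ of a real primitive character $\chi$ of conductor $d\le w$, and $\widetilde\Lambda_w=\Lambda_w$ otherwise. This applies to $\I$ if $x_0>0$. If $x_0=0$, we split $\I$ dyadically and treat the part below $\sqrt x$ trivially. The difference $\Lambda-\theta$ is negligible in $L^1$.

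It remains to bound the exceptional term. Let $A$ be large. If $d\le L^A$, then $n^{\beta-1}$ is negligible by Siegel's theorem. If $d>L^A$, we tile as for \eqref{cramer}, with cubes of side $d\lceil x^{1/4}\rceil$. On each cube the factors $n^{\beta-1}$ are constant up to a negligible error. We split the cube into classes modulo $d$ and apply $(*)$ to the primes not dividing $d$, which give the same factor in every class. Up to a negligible error, the $2^t$th power of the norm is therefore at most $L^{O_t(1)}\|\chi\|_{U^t(\Z_d)}^{2^t}$. By Weil's bound this is $\ll L^{O_t(1)}d^{-1/3}$, since the odd part of $d$ is squarefree and $16\nmid d$. As $A$ is arbitrary, \eqref{uniform} follows.

\subsection{Proof of (iii)}

This is an upper bound sieve of growing dimension, as in \cite{Ku}. Let $k:=\lceil\ell\log\ell\rceil$ and $z_1:=x^{1/(8k)}$. Take a set of $k$ indices $l\in[1,H]$, occupying $\nu_p$ classes modulo $p$. We may assume that $\nu_p<p$ for $p\le z_1$. By the large sieve, the proportion of $n$ with $X(n_l)=1$ at all these indices is at most $2/\mathcal G$, where
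\[ \mathcal G:=\sum_{\substack{d\le x^{1/4}\text{ squarefree}\\ p\mid d\Rightarrow p\le z_1}}\ \prod_{p\mid d}\frac{\nu_p}{p-\nu_p}. \]
Without the condition $d\le x^{1/4}$, the weighted mean of $\log d$ would be $\sum_{p\le z_1}\nu_p(\log p)/p\le L/8$. By Markov's inequality, $\mathcal G\ge\frac12\prod_{p\le z_1}(1-\nu_p/p)^{-1}$.

We have $\nu_p=k$ for $p>H$. The sum of $\prod_{p\le H}(1-\nu_p/p)$ over all $k$-element sets is the mean of $\binom Zk$, where $Z$ counts the $l\le H$ that survive the removal of a random class modulo each $p\le H$. Always $Z\ll H/\log H$. Hence
\[ \E_n\binom{P_H}k\le\frac4{k!}\Big(\frac{CH}{\log H}\cdot\frac{k\log H}L\Big)^k\le(C'\lambda)^k. \]
Let $P_0:=eC'\lambda k$ and $\R'':=\R1_{P_H>P_0}$. Then $\E(P_H/P_0)^k1_{P_H>P_0}\le e^{-k}$, which is negligible. Since $P_0/K\ll\lambda(\log\ell)^2$, we have
\[ \R\lle L^{0.03}\max(1,P_H/P_0)^{K+r}. \]
As $4(K+r)\le k$, this proves (iii).\qed

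\section{Proof of Lemma \ref{third}}

All functions in this section are supported on $\I$, and we omit negligible terms from upper bounds. Put $V:=e^{\ell^2}$. We will show that there is a real function $F$ with
\begin{equation}\label{model}
\|F\|_2\lle1,\qquad\|F\|_\infty\le V,\qquad\|f-F\|_{\square,s}\lle1/V.
\end{equation}
By \eqref{uniform}, $\|F\|_{\square,t}$ is then negligible for each fixed $t$. So \eqref{vn2} gives the following rule.
\begin{quote}
$(\dagger)$ A product of boundedly many functions at distinct positions has negligible mean if one of them is $F$, at most two others are bounded by $L^{O(1)}$ in $L^2$, and the rest are bounded by $L^{O(1)}$ pointwise.
\end{quote}

Let $\mathcal J$ be the set of dyadic intervals $(a2^b,(a+1)2^b]$ contained in $[1,H]$. Put
\[ M(G)^2:=\sum_{J\in\mathcal J}S_J(G)^2,\qquad M_t(G)^2:=\sum_{J\in\mathcal J,\ t\notin J}S_J(G)^2. \]
Every interval $J$ is a disjoint union of $O(\ell)$ members of $\mathcal J$. Hence $S_J(G)\lle M(G)\lle S(|G|)$, and $S_J(G)\lle M_t(G)$ if $t\notin J$. Trivially $\E S(\psi)\lle\|\psi\|_1$ for $\psi\ge0$. By $(\dagger)$, only diagonal terms contribute to $\E M(F)^2$. With \eqref{iterated}, this gives
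\begin{equation}\label{square}
\E M(F)^2\lle L^{-1},\qquad\E M(g)^b\lle L^{-b/2}\quad\text{for each fixed }b.
\end{equation}

Let $\Xi(G)$ be the maximum of $|S_{J_1}(G)S_{J_2}(G)S_{J_3}(G)|$ over disjoint intervals $J_1,J_2,J_3\subset[1,H]$. Our main estimate is
\begin{equation}\label{cube}
\E\,\Xi(F)\lle L^{-11/10}.
\end{equation}

We first deduce the lemma from \eqref{model} and \eqref{cube}. We replace $Y=f+g$ by $F+g$ in the three sums, one at a time. By \eqref{vn2} with $T=V^{1/3}$, each tuple of positions gives an error $L^{O(1)}V^{-1/3}$. There are at most $H^s=V^{o(1)}$ tuples, so the total error is negligible. Taking absolute values, what remains is $\lle\E\,\R\,\Xi(F+g)$.

By \eqref{young} with $p_i=3/2$, we have $\E\,\Xi(F+g)^{4/3}\le L^{O(1)}$. By H\"older's inequality, the term $\R''$ of Lemma \ref{basic}(iii) therefore contributes a negligible amount. So does the event $M(g)>L^{-1/4}$, whose probability is negligible by \eqref{square}. Off this event,
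\[ \Xi(F+g)\lle\Xi(F)+L^{-1/4}\big(M(F)^2+M(g)^2\big). \]
By \eqref{square} and \eqref{cube}, the total is $\lle L^{0.03}L^{-11/10}=L^{-1.07}$, as required.

The proof of \eqref{cube} uses two further estimates. For $0\le\psi,\psi'\le V^2$,
\begin{equation}\label{pair}
\E\,\frac1{L^2}\sum_{l\ne l'}\psi(n_l)\psi'(n_{l'})\lle\|\psi\|_1\|\psi'\|_1,
\end{equation}
and there is $R_\psi(n,q)\ge0$ such that
\begin{equation}\label{ls}
S(\psi)\lle\|\psi\|_1+R_\psi,\qquad\E R_\psi^2\lle\|\psi\|_2^2/L.
\end{equation}

\subsection{Proof of \eqref{model}}

We have $|f|\lle\Lambda_z+\Lambda_w$ and $\Lambda_w\lle1$. If $\varphi\in\mathcal D_s$ then $|\varphi|^2\in\mathcal D_s$, so \eqref{cramer} gives
\[ \langle\Lambda_z1_\I,|\varphi|^2\rangle\le\langle\Lambda_w1_\I,|\varphi|^2\rangle+\delta\lle\|\varphi1_\I\|_2^2+\delta. \]
In particular $\langle\Lambda_z1_\I,1\rangle\lle1$. By Cauchy's inequality, there is $\Delta\lle1$ with
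\[ |\langle f,\varphi\rangle|\le\Delta\big(\|\varphi1_\I\|_2+\sqrt\delta\big)\qquad\text{for all }\varphi\in\mathcal D_s. \]
Let $F_0$ range over the functions on $\I$ with $\|F_0\|_2\le\Delta$. The minimax theorem gives
\[ \min_{F_0}\max_{\varphi\in\mathcal D_s}\operatorname{Re}\langle f-F_0,\varphi\rangle=\max_{\varphi\in\mathcal D_s}\big(\operatorname{Re}\langle f,\varphi\rangle-\Delta\|\varphi1_\I\|_2\big)\le\Delta\sqrt\delta. \]
So some $F_0$ satisfies $\|f-F_0\|_{\square,s}\le\Delta\sqrt\delta$, and we may replace it by its real part. Put $F:=F_01_{|F_0|\le V}$. Then $\|F-F_0\|_1\le\Delta^2/V$, and \eqref{model} follows.

\subsection{Proofs of \eqref{pair} and \eqref{ls}}

On $(Q,2Q]$ the indicator function of the primes is $\lle\Lambda_z/L$. So the left side of \eqref{pair} is
\[ \lle\frac1{N^2}\sum_{0<|d|<H}\ \sum_{Q<q\le2Q}\Lambda_z(q)\sum_y\psi(y)\psi'(y+dq), \]
where $q$ now runs over integers. By \eqref{vn0} and \eqref{cramer}, we may replace $\Lambda_z$ by $\Lambda_w$ with an error $O(H\delta V^4)$, which is negligible. Since $H<w$, an integer has at most one representation $dq$ with $0<|d|<H$ and $\Lambda_w(q)\ne0$. As $\Lambda_w\lle1$, this proves \eqref{pair}.

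For \eqref{ls}, put $\widehat\psi(\xi):=\sum_y\psi(y)e^{2\pi i\xi y}$. Then
\[ S(\psi)\le\frac1L\sum_{y\equiv n\,(q)}\psi(y)\le\frac{N\|\psi\|_1}{Lq}+R_\psi,\qquad R_\psi:=\frac1{Lq}\bigg|\sum_{b=1}^{q-1}\widehat\psi(b/q)e^{-2\pi ibn/q}\bigg|. \]
Wolke's large sieve for prime moduli \cite{Wo} states that, for $\psi$ supported on an interval of length at most $Q^{3/2}$,
\[ \sum_{q\le2Q\text{ prime}}\ \sum_{b=1}^{q-1}|\widehat\psi(b/q)|^2\ll\frac{Q^2\log\log Q}{\log Q}\sum_y|\psi(y)|^2. \]
Hence $\E R_\psi^2\ll\ell N\|\psi\|_2^2/(L^2Q)\lle\|\psi\|_2^2/L$.

\subsection{Proof of \eqref{cube}}

We control only the second moment of $F$, so we cannot pass to a fourth moment directly. We first remove the large values of $F$ from the first sum and a thin set from the second.

For $0\le\psi\le|F|$ we have
\begin{equation}\label{weighted}
\E\,\frac1L\sum_{t\le H}\psi(n_t)M_t(F)^2\lle\frac{\|\psi\|_1}L.
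\end{equation}
This follows on opening the square: the off-diagonal terms are negligible by $(\dagger)$, and \eqref{pair} bounds the diagonal terms.

Put $U:=L^{1/10}$, $F':=F1_{|F|\le U}$ and $F'':=F-F'$, so that $\|F''\|_1\lle1/U$. Put $Z:=M(F)+R_{|F''|}$. By \eqref{square} and \eqref{ls}, we have $\E Z^2\lle1/L$ and $M(F')\le M(F)+M(F'')\lle1/U+Z$. Also $M(F')\lle U$. Therefore
\begin{equation}\label{tame}
M(F')^2\lle U^{-2}+UZ.
\end{equation}

Define $\omega\ge0$ on $\I$ by requiring that $\E\,Z\,S(\psi)=\langle\omega,\psi\rangle$ for all $\psi$. Let $\mathcal E:=\{\omega>U^{-3}\}$ and $\eta:=\|1_{\mathcal E}\|_1$. By Cauchy's inequality and \eqref{ls},
\[ U^{-3}\eta\le\E\,Z\,S(1_{\mathcal E})\lle L^{-1/2}\big(\eta+\sqrt{\eta/L}\big). \]
As $U^3=L^{3/10}$, the first term on the right can be absorbed on the left. Thus
\begin{equation}\label{thin}
\|F1_{\mathcal E}\|_1\lle\sqrt\eta\lle U^3/L.
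\end{equation}

Write $F^\flat:=F-F1_{\mathcal E}$. We split $F=F''+F'$ in the first sum. In the part containing $F'$, we split $F=F1_{\mathcal E}+F^\flat$ in the second sum. Since the three intervals are disjoint,
\begin{equation}\label{split}
\Xi(F)\lle\frac1L\sum_t|F''(n_t)|M_t(F)^2+\frac UL\sum_t|(F1_{\mathcal E})(n_t)|M_t(F)+M(F')M(F^\flat)M(F).
\end{equation}
By \eqref{weighted}, the first term has mean $\lle1/(UL)=L^{-11/10}$. By Cauchy's inequality, \eqref{weighted} and \eqref{thin}, the second has mean $\lle U\cdot U^3L^{-1}\cdot L^{-1/2}=L^{-11/10}$. For the third, by Cauchy's inequality and \eqref{square}, it suffices to show that
\begin{equation}\label{fourth}
\E\,M(F')^2M(F^\flat)^2\lle L^{-6/5}.
\end{equation}

We open $M(F^\flat)^2$ as a sum over positions $l,l'$. By \eqref{tame}, and because $\omega\le U^{-3}$ on the support of $F^\flat$, the terms $l=l'$ contribute
\[ \lle L^{-1}\,\E\,(U^{-2}+UZ)\,S\big((F^\flat)^2\big)\lle L^{-1}U^{-2}=L^{-6/5}. \]
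The rest is a sum of terms
\[ L^{-4}\,\E\,F'(n_t)F'(n_{t'})F^\flat(n_l)F^\flat(n_{l'}),\qquad l\ne l', \]
in which each quadruple occurs $O(\ell^2)$ times. If $l\notin\{t,t'\}$, then $(\dagger)$ lets us replace $F^\flat(n_l)$ by $-(F1_{\mathcal E})(n_l)$. The same holds for $l'$. We then take absolute values and use $|F'|\le U$. Given $l$ and $l'$, the pairs $(t,t')$ containing none, one or both of them number $O(H^2)$, $O(H)$ and $O(1)$ respectively. By \eqref{pair} and \eqref{thin}, the total is
\[ \lle U^2\Big(\|F1_{\mathcal E}\|_1+\frac{\|F\|_1}L\Big)^2\lle\frac{U^8}{L^2}=L^{-6/5}. \]
This proves \eqref{fourth}, hence \eqref{cube}, and hence Lemma \ref{third}.\qed

\end{document}
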